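\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\def\S{{\mathcal S}}
\def\U{{\mathcal U}}
\def\RR{\mathbb R}
\def\HH{\mathbb H}
\def\eps{\varepsilon}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{Local isometries of spaces of convex bodies:\\ duality forces constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hausdorff isometries between open sets of convex bodies, or of ball-bodies, in Riemannian manifolds. Near every smooth body with strict curvature bound, such an isometry is induced by a Riemannian isometry, unless the curvature is constant and the map is the $c$-duality. In Euclidean, hyperbolic and spherical space, a local isometry of ball-bodies on a connected open set is therefore a rigid motion, possibly composed with the $c$-duality. In particular, polarity is the only non-trivial isometry of the space of convex cones which are not subspaces.
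\end{abstract}

Let $M$ be a smooth Riemannian manifold of dimension $n\ge2$. We assume that $M$ is \emph{simple}: each $\exp_x$ maps a star-shaped open subset of $T_xM$ diffeomorphically onto $M$. Examples are $\RR^n$, $\HH^n$, Hadamard manifolds, open hemispheres, and small balls in any Riemannian manifold. A \emph{convex body} is a compact, geodesically convex set with non-empty interior. Fix $\lambda\ge0$. A convex body is \emph{round} if its boundary is smooth and all its principal curvatures exceed $\lambda$. We write $\S_\lambda(M)$ for the class of convex bodies which are limits of round ones in the Hausdorff metric $\delta$. Thus $\S_0(\RR^n)$ consists of all convex bodies. The class $\S_1(\RR^n)$ consists of the \emph{ball-bodies}, the intersections of unit balls, that have interior points; see \cite{AF} for a study of this class.

Schneider \cite{Sch} showed that the surjective isometries of the space of compact convex subsets of $\RR^n$ are the rigid motions. Gruber and Lettl \cite{GL} treated the non-surjective case. Schneider's theorem was extended to Hadamard manifolds and beyond by Foertsch \cite{Fo}, and to Banach spaces by Cheng, He, Liu and Zheng \cite{CHLZ}. Ball-bodies have one more isometry, the $c$-duality, and Artstein-Avidan, Chor and Florentin \cite{ACF1,ACF2} proved that in $\RR^n$ there is nothing else, even without surjectivity. These theorems concern maps defined on the whole class, and their proofs all single out the points, or the points and the unit balls, among its members.

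The duality is not confined to $\RR^n$. Let $X$ be a complete simply connected space of constant curvature $\kappa$, and let $r>0$, with $r\le\pi/(2\sqrt\kappa)$ if $\kappa>0$. Spheres of radius $r$ have principal curvatures $\lambda\geq 0$ with $\lambda^2+\kappa>0$, and every such $\lambda$ occurs. An \emph{$r$-ball-body} is a non-empty intersection of closed balls of radius $r$, other than a great subsphere. Its dual is
\[
K^c=\bigcap_{x\in K}B(x,r).
\]
For $X=S^n$ and $r=\pi/2$ these are the spherical convex sets, and $K^c$ is the polar set up to sign. Polarity preserves Hausdorff distances below $\pi/2$, by Walkup and Wets \cite{WW} (see also \cite{HN}). It is natural to ask where else such a duality exists, and whether other exceptional isometries appear in curved spaces or on a part of the class. We answer both questions.

Let $G_s$ be the geodesic flow on the unit tangent bundle $SM$. Let $\Nor K\subset SM$ be the set of pairs $(x,u)$ with $u$ an outer unit normal of $K$ at $x$. In the space $X$ the duality acts on normals by the involution
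\[
\iota(\xi)=G_r(-\xi),\qquad \Nor K^c=\iota(\Nor K).
\]

\begin{theorem}\label{thm:main}
Let $M,N$ be simple manifolds of dimension at least $2$ and let $\lambda,\mu\ge0$. Let $T$ be an isometry from an open set $U\subseteq\S_\lambda(M)$ onto an open subset of $\S_\mu(N)$, and let $K\in U$ be round. Then $\dim M=\dim N$, $\lambda=\mu$, the body $TK$ is round, and one of the following holds.
\begin{enumerate}
\item[(i)] There is a Riemannian isometry $g$ from a neighborhood of $\partial K$ onto a neighborhood of $\partial TK$ such that $\partial TL=g(\partial L)$ for all $L$ near $K$.
\item[(ii)] Neighborhoods of $\partial K$ and $\partial TK$ have the same constant curvature $\kappa>-\lambda^2$, and near $K$ the map $T$ reverses inclusion and is the $c$-duality. That is, $\Nor TL=\Theta(\Nor L)$ for all $L$ near $K$, where $\Theta$ is a map which equals $\iota$ in suitable local isometric charts with values in $X$.
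\end{enumerate}
\end{theorem}

Every point lies on the boundary of a small, hence round, ball. So if $\S_\lambda(M)$ has an inclusion-reversing isometry, then $M$ has constant curvature. This is reminiscent of Walsh's theorem \cite{Wal} that only symmetric cones admit gauge-reversing maps.

In constant curvature the local pieces fit together. Call an $r$-ball-body \emph{proper} if it has interior points and, in the spherical case, lies in an open hemisphere.

\begin{theorem}\label{thm:forms}
Let $X$ be $\RR^n$, $\HH^n$ or $S^n$, $n\ge2$, and let $U$ be a connected open set of proper $r$-ball-bodies. Suppose that $T$ maps a neighborhood of each member of $U$ isometrically onto an open set of $r$-ball-bodies. Then there is an isometry $g$ of $X$ such that $TK=gK$ for all $K\in U$, or $TK=gK^c$ for all $K\in U$. For convex bodies in $\RR^n$ or $\HH^n$ the same holds, with the first alternative only.
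\end{theorem}

This appears to be new even in $\RR^n$. Mankiewicz's local Mazur--Ulam theorem \cite{Ma} does not apply there, since support functions form a set with empty interior. The assumption that the image is open cannot simply be dropped, as $K\mapsto K+L$ shows for convex bodies, and our results do not contain the non-surjective theorems of \cite{GL,ACF2}. On the sphere, however, no assumption on the image is needed for globally defined maps.

\begin{cor}\label{cor:cones}
Let $\mathcal C$ be the set of closed convex cones in $\RR^{n+1}$, $n\ge2$, which are not linear subspaces, with the metric $\delta(C\cap B_2^{n+1},D\cap B_2^{n+1})$. Every distance-preserving map $\mathcal C\to\mathcal C$ is $C\mapsto gC$ or $C\mapsto gC^\circ$, with $g\in O(n+1)$.
\end{cor}

This is a metric counterpart of Schneider's lattice characterization of the polarity of cones \cite{Sch2}.

An open set of bodies need not contain any point or ball, so the proof has to work near the boundary of a single body. We first show that $T$ takes parallel bodies to parallel bodies, in one direction or the other, and hence preserves or reverses inclusion. Recovering inclusion from parallel bodies is also the route of \cite{CHLZ}, where infinite rays are used, and special geodesics of the class are central to \cite{ACF1}. Next, by a peak function argument in the spirit of the Banach--Stone theorem, we show that $T$ is induced by a map of unit tangent bundles which conjugates the geodesic flows. This map sends points either to points or to umbilic hypersurfaces. In the second case the curvature must be constant. For $n\ge3$ this last step is the classical ``axiom of spheres'' argument \cite{LN}, while $n=2$ needs a different one.

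Write $d_K$ for the distance to $K$ and $K_t=\{d_K\le t\}$. For round $K$ and small $t<0$, let $K_t$ be the inner parallel body. Two nested bodies \emph{touch} at the common points of their boundaries. We use the following standard facts (see \cite{Walter} for the first). They hold at distances below a constant which is uniform on compact subsets of $M$, and all distances below will be that small.

\begin{fact}\label{fact}
Let $K$ be a convex body. Outside $K$ the function $d_K$ is $C^1$ and nearest points are unique. For $(x,u)\in\Nor K$ one has $d_K(\exp_x tu)=t$, and $\nabla d_K$ is the velocity of this geodesic. Consequently $L_t\subseteq K_t$ implies $L\subseteq K$. The set $\Nor K$ is a connected closed topological $(n-1)$-manifold which determines $K$ and depends continuously on it. Each compact subset of $\Int K$ lies in all convex bodies near $K$. Finally, a compact connected smooth domain with positive principal curvatures is convex.
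\end{fact}

Minkowski averages are not available in a manifold. They are replaced by the next lemma, whose proof is postponed to the end of the paper. Near a normal $(x,u)$ we use normal coordinates at $x$ and consider graphs over $u^\perp$, with $u$ pointing up.

\begin{lemma}\label{lem:flex}
Let $K^0$ be round, with signed distance function $\rho$. It has a neighborhood $\mathcal V$ in $\S_\lambda(M)$ with the following properties.
\begin{enumerate}
\item[(a)] For $C\in\mathcal V$ and $(y,v)\in\Nor C$ there are smooth vector fields $Y^\pm$ near $\partial C$, whose flows keep $C$ in $\S_\lambda(M)$ for small positive times, such that $Y^+(y)=v$ and $Y^-(y)=0$. At all other points $|Y^+|<1$, and $Y^-$ is a negative multiple of $\nabla\rho$.
\item[(b)] Every round body in $\mathcal V$ is joined to $K^0$ by a smooth path of round bodies. Round bodies $L\subset\Int L'$ in $\mathcal V$ are joined by an increasing such path, and every nested pair in $\mathcal V$ is a limit of such pairs. Round bodies in $\mathcal V$ with a common normal are joined by such a path keeping this normal. The paths stay near $K^0$ if their ends are near $K^0$.
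\item[(c)] For $L\in\mathcal V$ and $(x,u)\in\Nor L$, the boundary of $L$ near $x$ is the graph of a function $f(z)\le-\frac\lambda2|z|^2+O(|z|^3)$, uniformly in $L$ and $(x,u)$.
\end{enumerate}
Moreover, $\S_\lambda(M)$ is closed under finite intersections with non-empty interior, and:
\begin{enumerate}
\item[(d)] Let $K$ be round, $(x,u)\in\Nor K$, and let $\lambda+\eps>\lambda$ be less than the principal curvatures of $K$ at $x$. If $s$ is small and $0\le h<s$, then removing from $K_s$ the cap near $x$ above the graph of $h-\frac{\lambda+\eps}2|z|^2$ leaves a body in $\S_\lambda(M)$.
\end{enumerate}
\end{lemma}

Call a body \emph{flexible} if it lies in such a neighborhood $\mathcal V$ of some round body. Flexible bodies form a dense open set. Until Theorem~\ref{thm:main} is proved, $T$ is as in that theorem.

\begin{prop}\label{prop:parallel}
Let $K\in U$ be round and let $TK$ be flexible. For all small $t>0$ there is a sign $\sigma$ with
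\[
T(K_{\sigma s})=\big(T(K_{-\sigma t})\big)_{t+s}\qquad(|s|\le t).
\]
If $\delta(L,K)<t$, then an inclusion holds between $L$ and $K$ if and only if the same inclusion (for $\sigma=1$) or the opposite one (for $\sigma=-1$) holds between $TL$ and $TK$. Both $t$ and $\sigma$ can be kept constant along a compact smooth path of such bodies $K$.
\end{prop}

\begin{proof}
Take $t$ so small that for $|s|\le3t$ the bodies $K_s$ are round members of $U$ and $C^s=T(K_s)$ is flexible. Put $A=C^{-t}$ and $B=C^t$, and fix $|s|<t$. Let $L$ be near $K_s$, and let $m_+,m_-$ be the maximum and minimum on $\partial L$ of the signed distance to $\partial K$. By Fact~\ref{fact}, $\delta(L,K_\tau)=\max\{m_+-\tau,\tau-m_-\}$ for $|\tau|\le t$. Since $T(U)$ is open, it follows that all $E$ near $C^s$ satisfy
\begin{equation}\label{eq:max}
\delta(E,C^s)=\max\{\delta(E,A)-(t+s),\ \delta(E,B)-(t-s)\}.
\end{equation}
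The functions $a=d_A-(t+s)$ and $b=d_B-(t-s)$ are non-positive on $C^s$. We claim that every $(y,v)\in\Nor C^s$ satisfies
\begin{equation}\label{eq:alt}
a(y)=0,\ \nabla a(y)=v\qquad\text{or}\qquad b(y)=0,\ \nabla b(y)=v.
\end{equation}
Let $\psi_\tau$ be the flow of the field $Y^+$ of $(y,v)$, and let $E=\psi_\tau(C^s)$. Then $\delta(E,C^s)\ge\tau-o(\tau)$. By \eqref{eq:max} we may assume that $\delta(E,A)\ge t+s+\tau-o(\tau)$ along a sequence $\tau\to0$.

Suppose this distance is attained at points $z\in A$. Let $p\in C^s$ be nearest to $z$, and let $\nu$ be the normal at $p$ pointing to $z$. Then
\[
d(z,E)\le d(z,\psi_\tau p)\le t+s-\tau\iprod{Y^+(p)}{\nu}+o(\tau).
\]
So $(p,\nu)\to(y,-v)$. This is impossible, since a body with interior points has no opposite normals at $y$. Hence the distance is attained at points $\psi_\tau p$ with $p\in\partial C^s$, and
\[
\tau-o(\tau)\le a(\psi_\tau p)=a(p)+\tau\iprod{\nabla a(p)}{Y^+(p)}+o(\tau).
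\]
Therefore $p\to y$, $a(y)=0$ and $\nabla a(y)=v$. This proves \eqref{eq:alt}.

Next we show that $Z=\{y\in\partial C^s:a(y)=b(y)=0\}$ is open in $\partial C^s$. At $y\in Z$ both gradients are normals of $C^s$. So a neighborhood of $y$ is foliated by short segments, leading from the interior of $C^s$ to its exterior, along which $a$ and $b$ increase with positive derivative. By \eqref{eq:alt}, applied at the parameter $s+\tau$, each segment meets $\partial C^{s+\tau}$ at its unique point with $\max\{a-\tau,b+\tau\}=0$. Thus a point $y'$ near $y$ on the $C^1$ hypersurface $\Gamma=\{a+b=0\}$ lies on $\partial C^{s+\tau}$ for $\tau=a(y')$. Both $\nabla a(y')$ and $\nabla b(y')$ are normals there, and by \eqref{eq:alt} there are no others. The normal cone is convex, so the two gradients coincide. Hence $a-b$ vanishes on $\Gamma$ near $y$. As $\Gamma$ meets every segment, $Z$ is a neighborhood of $y$ in $\partial C^s$.

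Since $\partial C^s$ is connected, \eqref{eq:alt} now shows that $a$ or $b$ vanishes on all of $\partial C^s$. That is, $C^s=A_{t+s}$ or $C^s=B_{t-s}$. If both held, Fact~\ref{fact} would give $\delta(A,B)\le2|s|<2t$, which is false. By continuity the same alternative holds for all $s$, and this defines $\sigma$.

For $\delta(L,K)<t$, Fact~\ref{fact} shows that $L\subseteq K$ is equivalent to $\delta(L,K_{-t})\le t$, and $L\supseteq K$ to $\delta(L,K_t)\le t$. The same criteria hold in $N$ for $TK$ and its two parallel bodies. This gives the statement on inclusions. Finally, $t$ can be chosen uniformly for bodies $K'$ which are $C^2$-close to $K$. Applying the statement on inclusions to both members of the pair $K_{-t/2}\subset K'$ shows that $\sigma$ is the same for $K$ and $K'$.
\end{proof}

The main step is to pass from bodies to their normals.

\begin{prop}\label{prop:contact}
Let $K^0\in U$ be round and let $TK^0$ be flexible. Near $K^0$, the map $T$ preserves inclusion if $\sigma=1$ and reverses it if $\sigma=-1$. There is a continuous map $\Theta$ from a neighborhood of $\Nor K^0$ to $SN$ such that
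\[
\Theta(\Nor L)\subseteq\Nor TL\quad\text{for all $L$ near $K^0$},\qquad
\Theta\circ G_s=G_{\sigma s}\circ\Theta\quad\text{locally}.
\]
\end{prop}

\begin{proof}
All bodies in this proof are near $K^0$, so that they and their images are flexible. By Lemma~\ref{lem:flex}(b), the round ones have the same sign $\sigma$. Subdividing an increasing path and applying Proposition~\ref{prop:parallel} to each step gives the first assertion for round pairs $L\subset\Int L'$. It follows for all nested pairs by approximation.

Let $K$ be round. A nearby body $L$ nested with $K$ fails to touch $K$ exactly when some $K_s$, $s\ne0$, lies between them. So by Proposition~\ref{prop:parallel}, $L$ touches $K$ if and only if $TL$ touches $TK$.

Given $(x,u)\in\Nor K$, take a round body $K'$, $C^2$-close to $K$, which touches $K$ only at $x$. Choose it outside $K$ if $\sigma=1$ and inside $K$ if $\sigma=-1$. Then $TK'$ contains $TK$ and touches it. Call any touching point $y$, for any such $K'$, a \emph{partner} of $x$. Partners have the following property:
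\begin{equation}\label{eq:partner}
\text{if $E$ is near $TK$ and $y\in E\subseteq TK$, then $T^{-1}E$ touches $K$ at $x$.}
\end{equation}
Indeed, $K$ lies between $T^{-1}E$ and $K'$. These two bodies touch, because $E$ touches $TK'$ at $y$, and they can only do so at $x$.

We claim that the partner is unique. Suppose that $y\ne y'$ are partners of $x$. Let $E,E'$ be the images of $TK$ under the time $s$ flows of the fields $Y^-$ of $y$ and $y'$. The two fields have no common zero. So there are constants $0<\beta_1<\beta_2$ such that, for small $s$,
\[
T(K_{-\sigma\beta_2s})\subseteq E\cap E'\subseteq T(K_{-\sigma\beta_1s}).
\]
By \eqref{eq:partner}, both $L=T^{-1}E$ and $L'=T^{-1}E'$ touch $K$ at $x$.

If $\sigma=1$, then $L\cap L'$ touches $K$, while its image lies in $E\cap E'$ and does not touch $TK$. This is a contradiction.

If $\sigma=-1$, then $L$ and $L'$ lie between $K$ and $K_{\beta_2s}$ and have the normal $(x,u)$. Use Lemma~\ref{lem:flex}(d) to cut from $K_{\beta_2s}$ the cap above the graph of $\frac12\beta_1s-\frac{\lambda+\eps}2|z|^2$, and call the resulting body $D$. On the cap $|z|^2\le\gamma s$, with $\gamma$ independent of $s$ and of small $\eps$. Fix $\eps\le\beta_1/(2\gamma)$. For small $s$, Lemma~\ref{lem:flex}(c) shows that $L$ and $L'$ miss the cap. Thus $D\supseteq L\cup L'$, so $TD\subseteq E\cap E'\subseteq T(K_{\beta_1s})$, and hence $D\supseteq K_{\beta_1s}$. But $\exp_x(\beta_1su)\notin D$. This contradiction proves the claim.

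By Proposition~\ref{prop:parallel}, $TK$ is an outer parallel body, so it has a unique normal $v$ at the partner $y$. Set $\Theta_K(x,u)=(y,v)$. We show that this does not depend on $K$. First let $K,\tilde K$ be $C^2$-close, nested, and touching only at $x$, say with $TK\subseteq T\tilde K$. Choose $K'$ as above for $\tilde K$. It also serves for $K$, and a point where $TK$ touches $TK'$ is a partner for both bodies. So $\Theta_K(x,u)=\Theta_{\tilde K}(x,u)$. Now any two sufficiently $C^2$-close round bodies with the normal $(x,u)$ contain a third one which touches each of them only at $x$. Hence $\Theta_K(x,u)$ is constant along smooth paths keeping this normal, and Lemma~\ref{lem:flex}(b) shows that it is independent of $K$. Denote it by $\Theta(x,u)$.

Every $\xi$ near $\Nor K^0$ is a normal of a round body $K$ depending smoothly on $\xi$, and $K'$ can be chosen smoothly as well. A limit of touching points is a touching point, so uniqueness of the partner makes $\Theta$ continuous. The inclusion $\Theta(\Nor L)\subseteq\Nor TL$ therefore passes from round bodies to their limits. Finally, $K_s$ and $K'_s$ touch only at $\exp_x su$. Their images are parallel to $TK$ and $TK'$, and share the normal $G_{\sigma s}\Theta(x,u)$. This gives the flow relation.
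\end{proof}

Our last ingredient recognizes the maps which come from Riemannian isometries.

\begin{lemma}\label{lem:fibers}
Let $\Theta$ be a homeomorphism between open subsets of $SM$ and $SN$ which locally commutes with the geodesic flows. Suppose that the base point of $\Theta(x,u)$ is a function $g(x)$ of $x$ alone. Then $g$ is a local isometry and $\Theta=dg$.
\end{lemma}

\begin{proof}
The dimensions agree, by invariance of domain. Fix $(x,u_0)$ in the domain and write $\Theta(x,u)=(g(x),Ju)$. For $u$ near $u_0$ and small $s$,
\begin{equation}\label{eq:exp}
g(\exp_x su)=\exp_{g(x)}(sJu).
\end{equation}
The same holds at nearby points, so $g$ preserves the length of short geodesic segments with direction near $u_0$. Apply this to the segment from $\exp_x(-su')$ to $\exp_x su$ and let $s\to0$. We get $|Ju+Ju'|=|u+u'|$ for $u,u'$ near $u_0$. So $J$ preserves inner products and extends to a linear isometry. By \eqref{eq:exp}, $g$ is smooth on an open cone with apex $x$. Every point of the domain of $g$ lies in such a cone with a nearby apex. Hence $g$ is smooth, and \eqref{eq:exp} gives $dg_x=J$.
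\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the bodies $L\in U$ such that $L$ and $TL$ are flexible, and the conclusions of Proposition~\ref{prop:contact} hold for $T$ near $L$ and for $T^{-1}$ near $TL$. They form a dense open set, which contains every round body with round image. Denote the two maps of normals by $\Theta$ and $\Theta'$. Choose an open neighborhood $\U$ of such a body, so small that all of this also applies to finite intersections of members of $\U$, and of members of $T\U$.

Let $W_M$ and $W_N$ be the open sets of normals of round bodies in $\U$ and in $T\U$. For $\xi\in W_M$, the element $\Theta'\Theta\xi$ is a normal of every $L\in\U$ having the normal $\xi$. Hence $\Theta'\Theta\xi=\xi$, and similarly $\Theta\Theta'$ is the identity on $W_N$. So $\Theta$ is a homeomorphism of $W=W_M\cap\Theta^{-1}W_N$ onto an open set. For $\xi\in W$ and all the bodies $L$ under consideration,
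\begin{equation}\label{eq:iff}
\xi\in\Nor L\iff\Theta\xi\in\Nor TL.
\end{equation}
Call $L$ \emph{good} if, for some such $\U$, we have $L\in\U$, $\Nor L\subset W_M$ and $\Nor TL\subset W_N$. Good bodies form a dense open set, which again contains every round body with round image. In particular $\dim M=\dim N$. We first assume that $K$ is good.

\medskip\noindent\emph{The case $\sigma=1$.} Here $T$ and $T^{-1}$ preserve inclusion, so $T$ preserves intersections. Let $\xi=(x,u)\in W$ and $\Theta\xi=(y,v)$, and take $L\in\U$ with the normal $\xi$. For every $L'\in\U$, \eqref{eq:iff} gives
\[
x\in L'\iff\xi\in\Nor(L\cap L')\iff\Theta\xi\in\Nor(TL\cap TL')\iff y\in TL'.
\]
The point $y$ lies on the boundary of a round member of $T\U$, so it is determined by the family of members of $T\U$ containing it. Thus $y$ depends only on $x$, and symmetrically $x$ depends only on $y$. Lemma~\ref{lem:fibers} now gives (i).

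By Lemma~\ref{lem:flex}(d), there are bodies near $K$ with a smooth boundary point at which all principal curvatures equal $\lambda+\eps$. Applying Lemma~\ref{lem:flex}(c) to their images gives $\lambda\ge\mu$. So $TK$ is round, and by symmetry $\lambda=\mu$.

\medskip\noindent\emph{The case $\sigma=-1$.} We first show that points go to umbilic hypersurfaces. Let $(x,u)\in W$. Intersect $n$ round members of $\U$ whose boundaries pass through $x$ with normals surrounding $u$. This gives a body $D$ with $\{x\}\times O\subset W\cap\Nor D$, for an open neighborhood $O$ of $u$ in the unit sphere. Put $\Sigma=TD$ and $\mathcal L=\Theta(\{x\}\times O)\subset\Nor\Sigma$.

Let $(y,v)\in\mathcal L$ and let $\eps>0$ be small. By Lemma~\ref{lem:flex}(d) with $h=0$, some $C\in T\U$ has the normal $(y,v)$, is smooth near $y$, and has all principal curvatures at $y$ equal to $\mu+\eps$. By \eqref{eq:iff}, $x\in T^{-1}C$. So $\{x\}\times O$ consists of normals of $D\cap T^{-1}C$. The body $E=T(D\cap T^{-1}C)$ therefore contains $\Sigma\cup C$ and satisfies $\mathcal L\subset\Nor E$. By invariance of domain, $\mathcal L$ is open in $\Nor E$. Since $C\subseteq E$, the only normal of $E$ at $y$ is $v$, and so all normals of $E$ at points near $y$ belong to $\mathcal L$. Hence $\partial E\subset\Sigma$ near $y$, and by convexity $E=\Sigma$ near $y$. In particular $C\subseteq\Sigma$ near $y$.

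Thus the base points of $\mathcal L$ form an open subset $\Sigma_x$ of $\partial\Sigma$. At each of them, $\Sigma$ is touched from inside by smooth hypersurfaces with principal curvatures $\mu+\eps$, for every small $\eps$. Locally $\Sigma_x$ is the graph of a function $f$. The inner hypersurfaces make $f$ semiconvex, and convexity of $\Sigma$ makes it semiconcave, so $f\in C^{1,1}$. Wherever $f$ is twice differentiable the principal curvatures are at most $\mu$, and they are at least $\mu$ by Lemma~\ref{lem:flex}(c). So $D^2f$ equals a smooth function of $(z,f,Df)$ almost everywhere, and $f$ is smooth.

We have shown that $\Theta$ maps the fiber over $x$ to the normals of a smooth hypersurface $\Sigma_x$ with all principal curvatures equal to $\mu$. Symmetrically, $\Theta^{-1}$ maps the fiber over $y$ to the normals of a hypersurface $\Sigma'_y$ with all principal curvatures equal to $\lambda$.

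Now work near a fixed element of $W$ and its image. The normal lifts of the $\Sigma_x$ are integral manifolds of a smooth field of $(n-1)$-planes on $SN$, and one passes through each point of an open set. They are therefore the leaves of a smooth foliation. Let $\varphi(x,y)$ be the signed distance from $y$ to $\Sigma_x$. It is smooth in $y$, and all its $y$-derivatives are continuous in $(x,y)$.

The equality $\varphi(x,y)=s$ says that, for some $u$, the element $G_s\Theta(x,u)=\Theta G_{-s}(x,u)$ lies over $y$. In other words, $G_{-s}(x,u)$ is a normal of $\Sigma'_y$. So $\varphi(x,y)$ is also the signed distance from $x$ to $\Sigma'_y$, and all its $x$-derivatives are continuous too. Elliptic regularity for the operators $\Delta_x^k+\Delta_y^k$, in coordinates, shows that $\varphi$ is smooth.

Put $u=\nabla_x\varphi$ and $v=\nabla_y\varphi$, so that $\Theta(x,u)=(y,v)$ when $\varphi=0$. The Riccati equation for the hypersurfaces parallel to $\Sigma'_y$ gives
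\[
\Delta_x\varphi=(n-1)\lambda-\big((n-1)\lambda^2+\Ric_M(u,u)\big)\varphi+O(\varphi^2).
\]
Applying $\Delta_x$ to $|\nabla_y\varphi|^2=1$ gives $|\nabla_x\nabla_y\varphi|^2+\iprod{v}{\nabla_y\Delta_x\varphi}=0$. The same computation applies with $x$ and $y$ exchanged. So on $\{\varphi=0\}$ we have
\begin{equation}\label{eq:ric}
(n-1)\lambda^2+\Ric_M(u,u)=|\nabla_x\nabla_y\varphi|^2=(n-1)\mu^2+\Ric_N(v,v).
\end{equation}

If $n=2$, then \eqref{eq:ric} shows that the Gauss curvature of $M$ is constant along each curve $\Sigma'_y$. These curves pass through every point in an open set of directions, so the curvature is locally constant.

If $n\ge3$, the Codazzi equation for $\Sigma'_y$ gives $R(w,w')u=0$ for all $w,w'\perp u$. This holds for an open set of unit vectors $u\in T_xM$, hence for all of them by analyticity. Therefore all sectional curvatures at $x$ are equal, and they are locally constant by Schur's lemma.

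The same arguments apply to $N$. By \eqref{eq:ric}, the two constant curvatures satisfy $\lambda^2+\kappa_M=\mu^2+\kappa_N\ge0$. If this number were zero, then $u=\nabla_x\varphi(x,y)$ would be locally constant as $y$ moves in $\Sigma_x$. This contradicts $\Theta(x,u)=(y,v)$.

So $\mu^2+\kappa_N>0$. In an isometric chart of $N$ with values in the model space $X$, the $\Sigma_x$ are thus pieces of spheres of radius $r$. The map $\iota\circ\Theta$ sends the fiber over $x$ into the fiber over the center of $\Sigma_x$, and it commutes with the geodesic flows. By Lemma~\ref{lem:fibers} it is the differential of a local isometry $M\to X$. Hence $\kappa_M=\kappa_N=\kappa$, so $\lambda=\mu$, and (ii) holds.

Let $S$ be the shape operator of $\partial K$. The Jacobi fields of $X$ show that $\Theta$ parametrizes $\partial TK$ over $\partial K$ with first fundamental form and shape operator
\begin{equation}\label{eq:forms}
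\frac{(S-\lambda)^2}{\lambda^2+\kappa}\qquad\text{and}\qquad\lambda+(\lambda^2+\kappa)(S-\lambda)^{-1}.
\end{equation}
In particular $TK$ is round.

\medskip\noindent\emph{Every round $K\in U$ is good.} By density and Lemma~\ref{lem:flex}(b), there is a smooth path of round bodies $K^\tau\in U$ leading from a good body to $K$. Suppose that $\tau_1$ is the first parameter at which $K^\tau$ is not good. For $\tau<\tau_1$ the sign $\sigma$ is constant, and so is $\kappa$ if $\sigma=-1$. The parametrizations $\partial K^\tau\to\partial TK^\tau$ either preserve both fundamental forms or satisfy \eqref{eq:forms}. By the Gauss--Weingarten equations they are bounded in every $C^k$. A subsequence therefore converges smoothly to an immersion with principal curvatures greater than $\lambda$, whose normal lift is $\Nor TK^{\tau_1}$. Then $TK^{\tau_1}$ is round, so $K^{\tau_1}$ is good. This contradiction completes the proof.
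\end{proof}

In constant curvature we use Blaschke's rolling theorem: a round body lies in the ball of radius $r$ tangent to it from the same side at any boundary point. Thus round bodies are $r$-ball-bodies, and so are their duals, which are round by \eqref{eq:forms}.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
We first construct a dense family of round bodies with a local connectedness property. Let $\chi(d)$ be $d^2$, $\cosh d$ or $-\cos d$ in $\RR^n$, $\HH^n$ or $S^n$, respectively. For $p\in X$ and $r'<r$, put $b_{p,r'}=\chi(d(p,\cdot))-\chi(r')$. Let $b$ be a convex combination of such functions plus a non-negative constant. If $\{b\le0\}$ is not empty, it is a ball of radius less than $r$.

Let $\mathcal F$ be the convex hull of the functions $\frac1m\log\sum_{i=1}^k e^{m\,b_{p_i,r'}}$, $m>0$. By Jensen's inequality, each $F\in\mathcal F$ is supported from below at every point by a function $b$ as above. So if $F$ takes a negative value, then $\{F\le0\}$ is round. These bodies are dense among the proper $r$-ball-bodies. In particular, the latter class coincides locally with $\S_\lambda$ of $X$ or of an open hemisphere. Suppose that $\{F_0\le0\}$ and $\{F_1\le0\}$ are close to a proper body $L$. Then the bodies $\{(1-\tau)F_0+\tau F_1\le0\}$ form a path of round bodies close to $L$, since they lie between the intersection and the union of the two ends.

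Call $K\in U$ \emph{standard} if $T$ agrees near $K$ with a map $\Phi$ of the form $L\mapsto gL$ or $L\mapsto gL^c$. Such a map is determined by its restriction to any open set. Local isometries of $X$ extend to global ones and $\Nor K$ is connected. So by Theorem~\ref{thm:main}, a round $K$ is standard whenever $TK$ is proper. As proper bodies form a dense open set, standard bodies are dense.

Consider a path of round bodies in $U$ starting at a standard body, with map $\Phi$. The parameters near whose body $T=\Phi$ form an open set. This set is also closed: at a limit parameter $TK=\Phi K$ is round, so $K$ is standard, necessarily with the same $\Phi$. By the previous paragraph, near any $L\in U$ the map $T$ agrees with a single $\Phi$ on a dense set, and hence everywhere. Connectedness of $U$ finishes the proof.

For convex bodies in $\RR^n$ or $\HH^n$, case (ii) of Theorem~\ref{thm:main} cannot occur. The required paths are given by Minkowski averages, taken in the Klein model for $\HH^n$.
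\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cones}]
Identify $\mathcal C$ with the $\frac\pi2$-ball-bodies of $S^n$. The metric becomes $\sin\min\{\delta,\frac\pi2\}$. A cone at distance less than $1$ from a subspace $E$ projects onto $E$ and meets $E^\perp$ only at $0$, so it is itself a subspace. Hence $\mathcal C$ is compact, and a distance-preserving map of it into itself is onto. The proper members form a dense open set. This set is connected, since each of its members can be shrunk within it to a small ball. Theorem~\ref{thm:forms} applies to it, and the conclusion extends to $\mathcal C$ by continuity.
\end{proof}

It remains to prove the lemma on perturbations.

\begin{proof}[Proof of Lemma~\ref{lem:flex}]
By Fact~\ref{fact}, a convex body near $K^0$ has all its normals near $\Nor K^0$. So its boundary is the graph, along the normal segments of $\partial K^0$, of a small function with small Lipschitz constant.

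Let a hypersurface with unit normal $\nu$ move under the flow of a field $Y$. Its normal curvature $k$ in the direction of a transported unit vector $w$ satisfies
\[
k'=\big(\iprod{\nabla_\nu Y}{\nu}-2\iprod{\nabla_wY}{w}\big)k-\iprod{\nabla^2_{w,w}Y+R(Y,w)w}{\nu}.
\]
Let $\Lambda_Y(x,\nu,w)$ be the right hand side with $k=\lambda$. It is linear in $Y$. Call $Y$ \emph{admissible} at $(x,\nu)$ if $\Lambda_Y>0$ for all unit $w\perp\nu$. As long as the normals stay where $Y$ is admissible, $k$ cannot descend to $\lambda$. So the flow preserves round bodies, and hence their limits.

For a smooth function $\theta$, the flow of $Y=-\theta\rho\nabla\rho$ fixes $\partial K^0$ pointwise. Comparing with the constant solution $k=k_0(w)$, the curvature of $\partial K^0$, we find
\begin{equation}\label{eq:adm}
\Lambda_{-\theta\rho\nabla\rho}=\theta\,(k_0-\lambda)\qquad\text{on }\Nor K^0.
\end{equation}

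(a) For $(y,v)$ near $\Nor K^0$, let $V$ be the radially parallel extension of $v$ to a small ball about $y$. Let $h=h(d(y,\cdot))$ be supported in that ball, equal to $e^{-md(y,\cdot)^2}$ near $y$, and satisfy $0\le h<1$ off $y$. At $y$,
\[
\Lambda_{hV}=\Lambda_V+2m\iprod v\nu,\qquad \Lambda_{(h-1)\nabla\rho}=2m\iprod{\nabla\rho}{\nu}.
\]
Fix $m$ large. Then there is $\eps>0$ such that, for every $(y,v)\in\Nor K^0$, both fields are admissible on the part of $\Nor K^0$ over $B(y,\eps)$. Let $\theta=\theta(d(y,\cdot))\ge0$ vanish on $B(y,\eps/2)$ and equal $1$ outside $B(y,\eps)$. Put
\[
Y^+=hV-m'\theta\rho\nabla\rho,\qquad Y^-=(h-1-m'\theta\rho)\nabla\rho.
\]
By \eqref{eq:adm}, for large $m'$ these fields are admissible on all of $\Nor K^0$. By compactness they are admissible on a fixed neighborhood of $\Nor K^0$, for all $(y,v)$ near $\Nor K^0$. On the support of $\theta$ the function $h$ is bounded away from $1$. So the remaining assertions hold where $|\rho|$ is small enough.

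(b) By \eqref{eq:adm}, the fields $(\gamma-\rho)\nabla\rho$ with small $|\gamma|$ are admissible on a fixed neighborhood of $\Nor K^0$. Their flows move the graph of $f$ through the graphs of $(1-\tau)f+\tau\gamma$. With $\gamma=0$ this joins a round body to $K^0$. Pushing the inner body of a nested pair slightly inward, and then approximating, gives the density statement.

If $\xi$ is near $\Nor K^0$, choose a round body $K^\xi$ with the normal $\xi$ which is smoothly close to $K^0$. The field with $\gamma=0$ built from $K^\xi$ is still admissible near $\Nor K^0$. It joins every nearby round body with the normal $\xi$ to $K^\xi$, keeping this normal.

Finally, let $L\subset\Int L'$ be round, with graph functions $f<f'$, and take a small $\gamma>\max(|f|,|f'|)$. On the shell between the two boundaries, define $F_0=e^{m\tau}-1$ on the graph of $(1-\tau)f+\tau\gamma$, and $F_1=e^{-m\tau}-1$ on the graph of $(1-\tau)f'-\tau\gamma$. Both functions increase along the normal segments, and their level sets bound round bodies. So for large $m$ both satisfy $\Hess F>\lambda|\nabla F|$ as quadratic forms. This condition is convex in $F$. The zero sets of the convex combinations of $F_0$ and $F_1$ give the increasing path.

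(c) Approximate $L$ by round bodies. In normal coordinates at $x$, on a neighborhood of fixed size, their boundaries are graphs with bounded gradient. The Christoffel symbols are $O(|z|)$ there, so in the limit $D^2f\le-\lambda+O(|z|)$ in the sense of distributions. Since $f\le0=f(0)$, the estimate follows.

For the statement on intersections it suffices, by approximation, to treat two round bodies with a common interior point. Take smooth defining functions $\rho_1,\rho_2$ which equal the signed distances near the boundaries. For large $m$, each $e^{m\rho_i}$ satisfies $\Hess F\geq(\lambda+\eps_0)|\nabla F|$ on a fixed collar of its boundary, for some $\eps_0>0$. Inside the body and off that collar, it is exponentially small in $C^2$. The two normals at a common boundary point are never opposite. Hence $\{e^{m\rho_1}+e^{m\rho_2}\le1\}$ is round for large $m$, and it converges to the intersection.

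The same argument proves (d). The cap lies within distance $O(\sqrt s)$ of $x$, where the cutting hypersurface has principal curvatures $\lambda+\eps+O(\sqrt s)>\lambda$. Its local defining function extends to a function which is negative on the rest of $K_s$.
\end{proof}

\end{document}
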